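# Superconductivity in a Two-Orbital Chain – a Proof from Lee–Yang Zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two Hubbard chains coupled by an exchange $J$ and a density interaction $u$. For $u\le0$ and $2|U|+|u+J|\le2J$ we prove that the singlet pair susceptibility diverges at $T=0$, at least logarithmically, at every density other than empty, half and full filling. The couplings may be arbitrarily strong, the on-site $U$ may be repulsive, and direct hopping of any size between the orbitals is allowed. We also prove that the pair susceptibility is never smaller than any charge, spin or orbital density-wave susceptibility. Both results follow from a Lee–Yang theorem for the pairing field. The divergence is obtained by converting the Lieb–Schultz–Mattis excitation into a lower bound on the density of zeros.

## 1. Introduction

Anderson's proposal that doping a spin liquid produces superconductivity [1] is most easily tested in one dimension. There superconductivity (SC) means a divergent pair susceptibility at $T=0$. Building on Khveshchenko and Rice [2], Shelton and Tsvelik [3] derived such a divergence by bosonization for two weakly coupled Hubbard chains. Here we prove it on the lattice, in a range of coupling ratios, with no small parameter.

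The model is defined on a ring of $L$ sites:

$$H=c^\dagger Kc+\sum_r\Big(U\sum_{a=1,2}n_{a\uparrow,r}n_{a\downarrow,r}+\frac u2\rho_{1,r}\rho_{2,r}+2J\,\mathbf S_{1,r}\cdot\mathbf S_{2,r}\Big).\tag{1}$$

Here $\rho_a$ and $\mathbf S_a$ are the density and spin on orbital $a$. The matrix $K$ contains the hopping and the chemical potential $\mu$. It is real, symmetric, spin independent, translation invariant, of finite range, and invariant under exchange of the orbitals. It may include any direct interorbital hopping.

We add a source for the singlet $\Delta_r=c_{2\downarrow,r}c_{1\uparrow,r}-c_{2\uparrow,r}c_{1\downarrow,r}$ and a source for a Hermitian one-particle matrix $W$:

$$Z(h,w)={\rm Tr}\exp\Big[-\beta\Big(H-h\sum_r(\Delta_r+\Delta_r^\dagger)-w\,c^\dagger Wc\Big)\Big].\tag{2}$$

The pressure, order parameter and susceptibilities are

$$p=\frac{\ln Z}{L\beta},\qquad m(h)=\partial_hp(h,0),\qquad\chi=\partial_h^2p(0,0),\qquad\chi_W=\partial_w^2p(0,0).\tag{3}$$

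Let $n_-(\mu)\le n_+(\mu)$ be the one-sided $\mu$-derivatives of the infinite-volume, zero-temperature pressure without sources. We say that $\mu$ corresponds to the density $n$ if $n_-\le n\le n_+$. Throughout we assume

$$J>0,\qquad u\le0,\qquad2|U|+|u+J|\le2J.\tag{4}$$

For $u=0$ this describes chains coupled by pure exchange, with $|U|\le J/2$.

**Theorem 1.** *Let $\mu$ correspond to a density $0<n<4$, $n\ne2$. There are constants $c,C>0$, independent of $L$, $\beta$ and $h>0$, such that*

$$\frac{m(h)}h\ge c\ln\min\Big(L,\beta,\frac1h\Big)-C,\qquad\chi\ge c\ln\min(L,\beta)-C.\tag{5}$$

Thus the divergence does not depend on the order of limits. In the infinite chain $\chi\ge c\ln(1/T)-C$, and at $T=0$ we have $m(h)\ge h\,[c\ln(1/h)-C]$.

Let $\sigma^i$ and $\tau^i$ be Pauli matrices for spin and orbital. Put $\Omega=-i\sigma^y\tau^x$ and $W^\#=\Omega^{-1}W^T\Omega$. We call $W$ even or odd if $W^\#=W$ or $W^\#=-W$. This is its parity under time reversal combined with orbital exchange. Each of the sixteen on-site bilinears, modulated by $\cos(qr+\theta)$, is even or odd.

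**Theorem 2.** *For all $L,\beta,\mu$ and every even or odd $W$ with $\|W\|\le1$,*

$$\chi_W\le\chi.\tag{6}$$

Since Ref. [3], the phase diagram has been extended by the renormalization group [4], and pairing has been studied numerically for both signs of $J$ [5]. These methods do not give proofs. The constructive renormalization group does, but it treats a weakly repulsive chain whose couplings stay small under the flow [6]. Kramers positivity [7] removes the sign problem in related bilayer models. It bounds the exchange part of other correlation functions by the pair correlation [8], whereas (6) concerns the full response.

The closest rigorous work is the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [9], which extends the spin theorems of Ref. [10]. It covers, for example, the attractive Hubbard model in a pairing field, and yields a gap at nonzero field. We go beyond it in two ways. We prove the Lee–Yang property for the doped model with $U>0$ and $u=0$, which lies outside their class. We then extract from this property a divergence at zero field. To our knowledge neither (5) nor (6) has been proved before for the model (1).

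## 2. Grassmann Representation and Introduction of the Light Cone

We write the interaction as a differential operator acting on a free-fermion partition function. The aim is the following statement, which holds on any finite lattice.

**Proposition.** *Let $W$ be as in Theorem 2. Put $\eta=i$ if $W$ is even and $\eta=1$ if it is odd. Then $Z(h,\eta v)\ne0$ for ${\rm Re}\,h>|{\rm Re}\,v|$, and in this domain*

$${\rm Re}\,\partial_hp(h,\eta v)\ge|{\rm Re}\,\partial_vp(h,\eta v)|.\tag{7}$$

Divide $\beta$ into $M$ steps of length $\epsilon$. Replacing each step by the normal-ordered exponential gives a polynomial $Z_M(h,w)$ that converges to $Z$ locally uniformly. It is exactly a Grassmann integral. We relabel $\psi_{k-1}\to\psi_k$, so that each vertex involves one space-time point $j=(r,k)$. The quadratic action is then $\bar\psi A\psi$ with $A={\cal D}+\epsilon K$, where ${\cal D}$ is a real matrix acting on the time index only. Hence $A^\#=A^\dagger$.

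Put $V=(u+J)/2$ and $\rho_\pm=\rho_1\pm\rho_2$. Since $2\mathbf S_1\cdot\mathbf S_2=\frac12\rho_1\rho_2-\Delta^\dagger\Delta$, the Grassmann symbol of the interaction is

$$-H_{\rm int}=J\bar\Delta\Delta+\frac{V+U}4(i\rho_+)^2+\frac{V-U}4\rho_-^2.\tag{8}$$

Attach a vector $x=(x_0,x_1,x_2,x_3)\in\mathbb C^4$ to every point $j$, and define the Gaussian integral

$$F=\int d\bar\psi\,d\psi\,\exp\Big(-\bar\psi(A-\epsilon wW)\psi+\sum_j\big[(x_0+x_1)\Delta+(x_0-x_1)\bar\Delta+ix_2\rho_++x_3\rho_-\big]_j\Big).$$

The bilinears commute. With $e=(1,0,0,0)$, Eq. (8) therefore gives

$$Z_M=\prod_je^{\epsilon JB_j/4}F\,\Big|_{x_j=\epsilon he},\qquad B=\partial_0^2-\partial_1^2+\alpha\,\partial_2^2+\gamma\,\partial_3^2,\tag{9}$$

where $\alpha=(V+U)/J$ and $\gamma=(V-U)/J$. Condition (4) becomes

$$|\alpha|\le1,\qquad|\gamma|\le1,\qquad\alpha+\gamma\le1.\tag{10}$$

This is a pentagon with corners $(1,0)$, $(0,1)$, $(1,-1)$, $(-1,1)$ and $(-1,-1)$.

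Let ${\cal C}=\{x\in\mathbb R^4:x_0>|\vec x|\}$ be the forward light cone, and let ${\cal T}={\cal C}+i\mathbb R^4$ be the tube over it. We first locate the zeros of $F$.

We have $\Delta=\frac12\psi^T\Omega\psi$ and $\bar\Delta=-\frac12\bar\psi^T\Omega\bar\psi$. So $F$ is, up to sign, the Pfaffian of

$${\cal S}=\begin{pmatrix}(x_0+x_1)\Omega&-{\cal N}^T\\{\cal N}&-(x_0-x_1)\Omega\end{pmatrix},\qquad{\cal N}=-A+\epsilon wW+ix_2+x_3\tau^z.$$

Use $\Omega^2=-1$ and $(\tau^z)^\#=-\tau^z$, and set $w=\eta v$. Then

$$\begin{pmatrix}\Omega^{-1}&0\\0&1\end{pmatrix}{\cal S}\begin{pmatrix}1&0\\0&\Omega\end{pmatrix}=\begin{pmatrix}0&A^\dagger\\-A&0\end{pmatrix}+\begin{pmatrix}x_0+x_1&x_3\tau^z-ix_2\\x_3\tau^z+ix_2&x_0-x_1\end{pmatrix}+\epsilon v\,\eta\begin{pmatrix}0&-W^\#\\W&0\end{pmatrix}.$$

The first term is anti-Hermitian. The second is $x_0+\vec x\cdot\vec\Gamma$ at each point, with three anticommuting Hermitian involutions $\Gamma_i$. The third is $\epsilon v$ times a Hermitian matrix of norm at most one. The Hermitian part of the sum is therefore positive definite when all $x_j$ lie in ${\cal T}+\epsilon|{\rm Re}\,v|\,e$. Consequently

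$$F\ne0\quad\text{if all }x_j\in{\cal T}+\epsilon|{\rm Re}\,v|\,e.\tag{11}$$

It remains to show that $e^{tB}$ creates no zeros in a tube. Results of this type begin with Lieb and Sokal [11], and conic versions and criteria for generators appear in Ref. [12]. We claim no priority for the principle. We give a direct proof for the operators (10).

**Lemma 1.** *Let $P$ be a polynomial without zeros in ${\cal T}$, with $P(0)=0$ and $\partial_0P(0)=1$. Then ${\rm Re}\,BP(0)\ge0$.*

*Proof.* Let $\lambda$ and $P''$ be the gradient and Hessian at $0$, and put $q={\rm Re}\,P''$.

For small $y$ the equation $P(\zeta e+y)=0$ has a root $\zeta=-\lambda(y)+O(|y|^2)$. If $\lambda(y)=0$, this root is $-\frac12P''(y,y)+O(|y|^3)$. We must have ${\rm Re}\,\zeta\le0$ whenever $y$ is imaginary or lies in ${\cal C}$. It follows that $\lambda$ is real and nonnegative on ${\cal C}$. It is then positive there, because $\lambda(e)=1$ and ${\cal C}$ is open. It also follows that

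$$q(Y,Y)\le0\quad\text{for real }Y\text{ with }\lambda(Y)=0.\tag{12}$$

For $X\in{\cal C}$ we can factorize $P(\zeta X)=\lambda(X)\,\zeta\prod_k(1-\zeta/\zeta_k)$ with ${\rm Re}\,\zeta_k\le0$. Hence $q(X,X)\ge0$. Applying (12) to $Y=\lambda(X')X-\lambda(X)X'$, we get

$$q(X,X')\ge\sqrt{q(X,X)\,q(X',X')}\ge0.\tag{13}$$

By continuity this holds on the closed cone.

Let $f,f'$ be orthonormal spatial vectors. Put $k_\pm=(e\pm f)/2$ and $Y_s=sk_++s^{-1}k_-$ for $s>0$. Both vectors $Y_s\pm f'$ lie on the light cone. Applying (13) to them, separately and together, gives $|q(f',f')|\le q(Y_s,Y_s)$. Minimizing over $s$ and applying (13) to $k_\pm$ gives

$$|q(f',f')|\le2q(k_+,k_-)+2\sqrt{q(k_+,k_+)\,q(k_-,k_-)}\le4q(k_+,k_-)=q(e,e)-q(f,f).$$

In particular $q_{00}-q_{11}\ge\max(|q_{22}|,|q_{33}|)$. This settles the corners $(1,0)$ and $(0,1)$.

Next choose orthonormal $f,f''$ in the $(1,3)$ plane with $\lambda(f'')=0$. By (12), $q_{11}+q_{33}\le q(f,f)$, and so $q_{00}-q_{11}-q_{33}\ge|q_{22}|$. The same holds with the indices $2$ and $3$ exchanged. This settles the other three corners. The claim is affine in $(\alpha,\gamma)$, so it holds on the whole pentagon. ∎

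**Lemma 2.** *If a polynomial $F$ on $\mathbb C^4$ has no zeros in ${\cal T}$, then neither does $F_t=e^{tB}F$ for $t\ge0$.*

*Proof.* We may assume that $F$ is not constant. Its top homogeneous part is a limit of rescalings of $F$, so by Hurwitz's theorem it is nonzero at $e$. All $F_t$ share this part, so $\partial_0F_t\not\equiv0$. Shifting $F$ by an arbitrarily small multiple of $e$, we may assume that it has no zeros in ${\cal T}-\delta e$ for some $\delta>0$. Define

$$\Phi(t)=\sup_{\cal T}|\partial_0F_t/F_t|,$$

with $\Phi=\infty$ if $F_t$ has a zero in ${\cal T}$. We use two facts about a polynomial $G$ of bounded degree.

(i) If $G$ has no zeros in ${\cal T}-\delta e$, then all ratios $\partial^kG/G$ are bounded on ${\cal T}$ in terms of $\delta$ and the degree. Indeed, every point of ${\cal T}$ is the centre of a zero-free ball with radius proportional to $\delta$. Factorize $G$ along complex lines and apply Cauchy's estimate.

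(ii) If $G$ has no zeros in ${\cal T}$ and $|\partial_0G/G|\le\Phi$ there, then it has no zeros in ${\cal T}-e/\Phi$. Indeed, for $x\in{\cal T}$ we have $(\partial_0G/G)(x)=\sum_k1/z_k$, where $-z_k$ are the roots of $\zeta\mapsto G(x+\zeta e)$ and ${\rm Re}\,z_k\ge0$. A zero at $x-re$ with $r>0$ thus forces $\Phi\ge1/r$.

By (i), $\Phi(0)<\infty$. Whenever $\Phi(t)<\infty$, (i) and (ii) show that $\partial_0F_{t+\tau}/F_{t+\tau}$ has a Taylor expansion in $\tau$, uniformly on ${\cal T}$, on an interval determined by $\Phi(t)$. So $\Phi$ is finite and Lipschitz near $t$. It suffices to prove that its upper right derivative is nonpositive.

Take $\tau_k\downarrow0$, and points $x_k\in{\cal T}$ at which the supremum $\Phi(t+\tau_k)$ is attained up to $\tau_k^2$. By (i), a subsequence of the polynomials $F_t(x_k+\cdot)/F_t(x_k)$ converges to some $G$ with $G(0)=1$. By Hurwitz's theorem, $G$ has no zeros in ${\cal T}-e/\Phi(t)$. The function $R=\partial_0G/G$ satisfies $|R|\le\Phi(t)$ on ${\cal T}$, and $|R(0)|=\Phi(t)$. Along the subsequence the Taylor expansion gives

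$$\limsup_k\frac{\Phi(t+\tau_k)-\Phi(t)}{\tau_k}\le\Phi(t)\,{\rm Re}\Big[\frac{B\partial_0G}{\partial_0G}-\frac{BG}G\Big](0).\tag{14}$$

Since $R(x+\zeta e)\to0$ as $\zeta\to\infty$, the maximum principle gives $|R|<\Phi(t)$ in ${\cal T}$. By Hopf's boundary lemma, $\partial_0R(0)=-bR(0)$ with real $b>0$.

Now set $P=R(0)G-\partial_0G=G\,(R(0)-R)$. This polynomial vanishes at $0$, has no zeros in ${\cal T}$, and satisfies $\partial_0P(0)=bR(0)$. The bracket in (14) equals $-b\,BP(0)/\partial_0P(0)$. Its real part is nonpositive by Lemma 1. ∎

*Proof of the Proposition.* Apply Lemma 2 to (11), one point $j$ at a time. By (9), $Z_M(h,\eta v)\ne0$ for ${\rm Re}\,h>|{\rm Re}\,v|$. The limit $Z$ is not identically zero, so Hurwitz's theorem gives the first claim.

The polynomial $\zeta\mapsto Z_M(h+\zeta,\eta(v\pm\zeta))$ has no roots with ${\rm Re}\,\zeta\ge0$. Its logarithmic derivative at $0$ therefore has nonnegative real part. Letting $M\to\infty$ gives (7). ∎

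The following comparison with Ref. [9] is not needed later. For our pairing field, the interactions allowed there are negative combinations of products of two bilinears. Each bilinear is a mode $c(a)+c^\dagger(b)$ times its Kramers partner. The charge-four parts of these products all have nonnegative overlap with $(\sum_r\Delta_r)^2$, so they cannot cancel. Number conservation then reduces each quartic term to $\Delta_b^\dagger\Delta_a$, where $\Delta_a$ is the Kramers pair on the mode $a$. For an on-site interaction, the same positivity puts $a$ and $b$ on one site.

A Kramers pair has half of its weight in the singlet $\Delta$. Hence the trace norm of the interaction on the other five two-electron states cannot exceed the singlet binding energy, that is, $2|U|+3|V|\le2J-V$. At $u=0$ this forces $U=0$, whereas (4) allows $U$ up to $J/2$.

## 3. Superconducting Fluctuations

*Proof of Theorem 2.* Number conservation makes $Z$ even in $h$. Near the origin, therefore,

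$$p(h,\eta v)=p(0,0)+av+\tfrac12\chi h^2+\tfrac12\eta^2\chi_Wv^2+\dots$$

Inequality (7) extends by continuity to the nearby boundary points of its domain. At the origin it gives ${\rm Re}\,a=0$. At $h=v=t\downarrow0$ it gives $\chi t\ge\chi_Wt+O(t^2)$. ∎

We turn to Theorem 1. Write $\Lambda=(L,\beta)$ and $\ell=\min(L,\beta)$, and set $w=0$. The function $Z_\Lambda(h)$ is even and entire of exponential type. By the Proposition its zeros are imaginary, say $\pm i\sqrt{y_k}$ with $y_k>0$. Hadamard's theorem gives $Z_\Lambda(h)=Z_\Lambda(0)\prod_k(1+h^2/y_k)$. With $s=h^2$,

$$g_\Lambda(s):=\frac{\partial p_\Lambda}{\partial s}=\int\frac{d\omega_\Lambda(y)}{y+s},\qquad\omega_\Lambda=\frac1{L\beta}\sum_k\delta_{y_k},\qquad\frac{m(h)}h=2g_\Lambda(h^2).\tag{15}$$

In particular $m(h)/h$ decreases with $h$, and it tends to $\chi$ as $h\to0$. The first bound in (5) thus implies the second.

We shall show that at every length scale some torus of that size has zeros close to the origin. We shall also show that all larger tori inherit their weight. Information is carried from large to small fields in the spirit of Ref. [13]. The final logarithm resembles the Vafa–Witten bound for Dirac eigenvalues [14]. Steps 1–4 treat the case $n_-=n_+$, and Step 5 treats $n_-<n_+$.

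**Step 1: a strong source.** *With a sufficiently large unit of energy, any two tori with $\ell\ge\ell_0$ satisfy*

$$|p_\Lambda(h)-p_{\Lambda'}(h)|\le Ce^{-c\ell_0}\qquad({\rm Re}\,h\ge\tfrac12),\tag{16}$$

*provided $\ell_0$ is large.*

This is the standard expansion about a gapped product state [15]. Write $H=\sum_rH_r$ with finite-range even terms of norm at most $v_0$. The choice of unit makes $v_0$ as small as we wish. The operator $Q_r=2-\Delta_r-\Delta_r^\dagger$ has a single null vector, which has even fermion parity. Its other eigenvalues are at least $1$.

Cut $\beta$ into equal slices of length $\tau\in[\tau_0,2\tau_0)$. In each slice expand $\exp[-\tau(h\sum_rQ_r+H)]$ in a Dyson series, and group the terms by the set $I$ of operators $H_r$ that occur. Each group has norm at most $(e^{\tau v_0}-1)^{|I|}$ and factorizes over the connected components of its support. On every site outside that support, write $e^{-\tau hQ_r}$ as the projector on the null vector plus a remainder of norm at most $e^{-\tau_0/2}$.

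Call a space-time cell active if it is covered by $I$ or carries a remainder. Take $\tau_0$ large and then $v_0$ small, so that each active cell costs at most $\delta$. Inactive cells carry rank-one projectors on an even state, and all factors are even. The trace therefore factorizes over connected sets of active cells.

A connected set of $k$ cells has weight at most $(32\delta)^k$. Here $2^k$ counts the choices of $I$, and $16^k$ bounds the dimension in the trace. The weight is independent of $\Lambda$, at fixed $\tau$, unless the set wraps around the torus.

For small $\delta$, the Kotecký–Preiss theorem [16] expresses $\ln Z_\Lambda-2hL\beta$ as a convergent sum over clusters. Those of size at least $k$ through a given cell contribute $O(e^{-k})$. So $p_\Lambda$ is within $Ce^{-c\ell}$ of an analytic limit. This limit is independent of $\tau$, because for real $h$ it is minus the ground-state energy per site. This proves (16).

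**Step 2: a low excitation.** *For large $L$, the tori $\Lambda_1=(L,L)$ and $\Lambda_2=(L,2L)$ satisfy*

$$p_{\Lambda_1}(0)-p_{\Lambda_2}(0)\ge c/L^2.\tag{17}$$

We use the Lieb–Schultz–Mattis argument [17] to show that $E_1-E_0\le C/L$, with levels counted with multiplicity. There is nothing to prove if the ground state is degenerate. Otherwise it is a spin singlet with definite momentum and particle number $N$. By convexity $N/L\to n$, so $N_\uparrow/L=N/2L$ is not an integer for large $L$.

The twists $\exp(\pm2\pi iL^{-1}\sum_{r,a}r\,n_{a\uparrow,r})$ shift the momentum by $\mp2\pi N_\uparrow/L$. They therefore produce states orthogonal to the ground state. They commute with the interaction. Averaged over the two signs, they change each hopping term by $O(L^{-2})$. Hence $E_1-E_0\le C/L$.

Put $a_i=e^{-L(E_i-E_0)}\le1$. Then

$$\frac{Z_{\Lambda_1}(0)^2}{Z_{\Lambda_2}(0)}=\frac{(\sum_ia_i)^2}{\sum_ia_i^2}\ge\sum_ia_i\ge1+e^{-C}.$$

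Taking the logarithm and dividing by $2L^2$ gives (17).

**Step 3: the weight of zeros at one scale.** For an integer $\nu\ge2$ define

$$f_\nu(y)=\cos^2\varphi\,\Big(\frac{\sin\nu\varphi}{\nu\sin\varphi}\Big)^4,\qquad y=\tan^2\varphi,\qquad I_\nu(\Lambda)=\int f_\nu\,d\omega_\Lambda.$$

*There is an integer $\kappa$ such that, for all large $\nu$ and every torus with $\ell\ge\kappa\nu$,*

$$I_\nu(\Lambda)\ge c/\nu^2.\tag{18}$$

The function $f_\nu$ is a polynomial without constant term in $\cos^2\varphi=1/(1+y)$. So $f_\nu(-\zeta)$ has its only pole at $\zeta=1$ and vanishes at infinity. Let $\Gamma$ be the circle $|\zeta-1|=\frac12$. Summing the residues outside $\Gamma$ gives, for $0\le s\le\frac13$,

$$I_\nu=-\oint_\Gamma\frac{d\zeta}{2\pi i}f_\nu(-\zeta)g(\zeta),\qquad f_\nu(-s)\,g(s)=\int\frac{f_\nu(y)\,d\omega(y)}{y+s}-\oint_\Gamma\frac{d\zeta}{2\pi i}\frac{f_\nu(-\zeta)g(\zeta)}{\zeta-s}.\tag{19}$$

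The ratio $\sin\nu\varphi/(\nu\sin\varphi)$ is the average of $e^{ik\varphi}$ over $k=1-\nu,3-\nu,\dots,\nu-1$. On $\Gamma$ we have $|\cos^2\varphi|=2$ and $|e^{\pm i\varphi}|<4$. Hence $|f_\nu(-\zeta)|\le256^\nu$ there.

On the disc $|s-1|\le\frac23$ we have ${\rm Re}\sqrt s>\frac12$. By (16) and Cauchy's estimate, $|g_\Lambda-g_{\Lambda'}|\le Ce^{-c\ell_0}$ on $\Gamma$. We can thus fix $\kappa$ so that the contour integrals in (19), and the pressures at $s=\frac13$, differ by at most $Ce^{-\nu}$ between any two tori with $\ell\ge\kappa\nu$. In particular, it suffices to prove (18) for the torus $\Lambda_2$ of Step 2 with $L=\kappa\nu$.

Suppose first that $\omega_{\Lambda_2}$ has an atom at some $y\le\nu^{-2}$. There $\varphi\le1/\nu$, so $f_\nu(y)\ge\frac45\sin^41>\frac14$. The atom has mass at least $1/2L^2$, and (18) follows.

Suppose there is no such atom. For $y=-s$ the angle is $\varphi=i\psi$ with $\psi\ge\sqrt s$. The mean of $k^2$ in the average above is $(\nu^2-1)/3$, so

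$$f_\nu(-s)\ge\Big(1+\frac{\nu^2-1}6s\Big)^4,\qquad\int_0^{1/3}\frac{ds}{f_\nu(-s)}\le\frac3{\nu^2}.$$

Subtract the second identity in (19) for the two tori of Step 2. Drop the negative contribution of $\omega_{\Lambda_1}$, and use $1/(y+s)\le\nu^2$ on the support of $\omega_{\Lambda_2}$. This gives

$$g_{\Lambda_2}(s)-g_{\Lambda_1}(s)\le\frac{\nu^2I_\nu(\Lambda_2)}{f_\nu(-s)}+Ce^{-\nu}.$$

Integrating over $0\le s\le\frac13$, we obtain

$$p_{\Lambda_1}(0)-p_{\Lambda_2}(0)\le3I_\nu(\Lambda_2)+Ce^{-\nu}.$$

Together with (17), this proves (18).

**Step 4: the sum over scales.** For $y>0$ put $z=\sin^2\varphi=y/(1+y)$. Then $f_\nu\le(1-z)\min(1,\nu^{-4}z^{-2})$. Summing over the powers of two up to $\nu_*=\min(\ell/\kappa,1/h)$ gives

$$\sum_\nu\nu^2f_\nu(y)\le C(1-z)\min\Big(\nu_*^2,\frac1z\Big)\le\frac{2C}{y+h^2}.$$

Integrate against $\omega_\Lambda$. By (18), each sufficiently large $\nu$ contributes at least $c$ to the left side. By (15), the right side becomes $Cm(h)/h$. This proves (5) when $n_-=n_+$. For bounded $\nu_*$ the bound is trivial once $C$ is large enough.

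**Step 5: a jump in the density.** Let $n_-<n_+$. Take $W=1$, which is even, so that $w$ is a shift of $\mu$. For real $h>0$ the Proposition shows that

$$\xi(\zeta)=(\partial_h+i\partial_\mu)\,p_\Lambda(h,\mu+\zeta)$$

is analytic, with nonnegative real part, in the disc $|\zeta|<h$. Also ${\rm Re}\,\xi(0)=m(h)$. The Borel–Carathéodory inequality gives $|\xi(\zeta)-\xi(0)|\le2m(h)$ for $|\zeta|\le h/2$. For real $\zeta$, ${\rm Im}\,\xi$ is the density. Integrating it, we find

$$p_\Lambda(h,\mu+\tfrac h2)+p_\Lambda(h,\mu-\tfrac h2)-2p_\Lambda(h,\mu)\le2h\,m(h).$$

The pressure is even and convex in $h$. So $p_\Lambda(h,\cdot)\ge p_\Lambda(0,\cdot)$ and $p_\Lambda(h,\mu)\le p_\Lambda(0,\mu)+h\,m(h)$. The same second difference at zero source is therefore at most $4h\,m(h)$.

At zero source, $p_\Lambda$ differs from its limit by $O(1/\ell)$. Indeed, cutting the ring costs a bounded energy, and the entropy per site is at most $\ln16$. The second difference of the limit is at least $(n_+-n_-)h/2$. Hence

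$$m(h)\ge\frac{n_+-n_-}8-\frac C{\ell h}.$$

Since $m(h)/h$ is decreasing, this gives $m(h)/h\ge c\min(\ell,1/h)$, which is stronger than (5). Theorem 1 is proved. ∎

## 4. Physical Realization

Ladders and bilayers coupled mainly by an antiferromagnetic exchange $J_\perp=2J$ have been proposed and built in optical lattices [18]. They are also used to model bilayer nickelates [19]. For a coupling $J_\perp\mathbf S_1\cdot\mathbf S_2$ the theorems apply when $|U|\le J_\perp/4$. For $J_\perp(\mathbf S_1\cdot\mathbf S_2-\frac14\rho_1\rho_2)$, which corresponds to $u=-J$, they apply when $|U|\le J_\perp/2$. The systems just mentioned have larger $U$. So the theorems describe the exchange-dominated part of their model phase diagrams and do not apply directly to the materials.

The proof is unchanged if the unit cell contains several two-orbital sites. It therefore covers bilayer strips of any finite width, provided the number of electrons per cell is not an even integer.

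For an array of ladders with Josephson coupling $g_J$, the mean-field transition temperature solves $g_J\chi(T_c)=2$. Within that approximation, (5) gives $T_c\ge e^{-C/g_J}$ for small $g_J>0$.

## 5. Conclusions

In the region (4), the divergence of the pair susceptibility is now a theorem about the lattice model. Four restrictions of Ref. [3] are removed there:

- The interchain couplings need not be small.
- The direct hopping need not be small compared with the gaps.
- The condition $U>u$ is not required.
- Commensurate densities such as quarter filling, where umklapp scattering is possible, are included.

Theorem 2 also settles the competition with density waves at every temperature and system size.

The result has limits. It does not cover ferromagnetic $J$, positive $u$, or $U\gg J$, all of which are treated by bosonization in Ref. [3]. We have not proved a spin gap. We have proved a logarithm, not the power law expected for $J>0$. The free gas at the tip of the cone (4) has exactly a logarithm, so a stronger bound must use the strict positivity of $J$.

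If one assumes the low-energy theory of Ref. [3], Theorem 2 also constrains the exponent. The pair field then has dimension $d=1/(4K_c^+)$, and the density wave at wave vector $\pi n$ has dimension $K_c^+$. Provided the amplitude of that density wave is nonzero, (6) forces $K_c^+\ge\frac12$. This gives $d\le\frac12$ at every coupling strength in (4). Unlike Theorems 1 and 2, this last statement is conditional.
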